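# ELLIPTIC MANIFOLDS WITHOUT HOLOMORPHIC SUBMERSIONS FROM $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

A *dominating spray* on a complex manifold $Y$ is a holomorphic map $s$ from a holomorphic vector bundle over $Y$ to $Y$ such that, for every $y\in Y$, $s(0_y)=y$ and the restriction of $s$ to the fiber over $y$ is submersive at $0_y$. A manifold with such a spray is called *elliptic*. Gromov [Gr] proved that maps from Stein manifolds to elliptic manifolds obey the Oka principle. The same holds for the larger class of subelliptic manifolds, and for the still larger class of *Oka manifolds*. The latter are defined by the condition that holomorphic maps from compact convex sets in Euclidean spaces are uniform limits of entire maps [F4].

Forstnerič [F1, F2] developed a parallel theory for submersions. He says that $Y$ has *Property $S_n$* if holomorphic submersions to $Y$ from certain special compact convex sets in $\mathbb C^n$ are uniform limits of holomorphic submersions $\mathbb C^n\to Y$. His main theorem in [F2] gives the following holomorphic version of the Gromov–Phillips theorem.

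*Let $Y$ have Property $S_n$ and let $X$ be a Stein manifold of dimension $n$. Then the homotopy class of a map $f\colon X\to Y$ contains a holomorphic submersion whenever $f^*TY$ is a quotient of $TX$.*

He verified $S_n$ for all $n>\dim Y$ on affine spaces, projective spaces and Grassmannians, and on complements in these of algebraic sets of codimension at least two. Further algebraic manifolds were added in [F3]. All these examples are subelliptic, and he asked whether this is the reason [F2, Problem 1]:

*Is subellipticity of $Y$ sufficient for Property $S_n$ in all dimensions $n>\dim Y$?*

A positive answer would make the homotopy principle for submersions a consequence of the Oka principle, and it looks plausible. If $n>q=\dim Y$, the critical set of a generic map $\mathbb C^n\to Y$ has codimension $n-q+1\ge2$. In the algebraic examples it can be moved out of the way by automorphisms of $\mathbb C^n$. Moreover, An, Du, Guo, Wang and Xie [ADGWX] recently showed that $Y$ is Oka exactly when each of its points is the image of a regular point of some entire map.

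We show that the answer is negative, and that the failure extends to about $n=3q/2$.

**THEOREM.** *For every $q\ge2$ there is a closed discrete set $E\subset\mathbb C^q$ such that $Y=\mathbb C^q\setminus E$ is elliptic, but there is no holomorphic submersion $\mathbb C^n\to Y$ for any $n<[3q/2]$.*

For example, some elliptic domain in $\mathbb C^4$ admits no holomorphic submersion from $\mathbb C^5$. What fails here is the bare existence of submersions, for a contractible source and a parallelizable target.

We deduce the theorem from an estimate of Landau type for submersions of the ball (Theorem 2.1). No such estimate holds on any Oka manifold once $n\ge 3q/2$ (Proposition 2.3). For even $q$ the range of the estimate is therefore exact, and for odd $q$ a single value of $n$ is left undecided. The number $[3q/2]$ also occurs in Forster's examples of $q$-dimensional Stein manifolds which do not immerse in $\mathbb C^n$ for $n<[3q/2]$ [Fo1]. There, as here, it comes from a characteristic class.

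The closest earlier construction is that of Rosay and Rudin [RR, Theorem 4.5], who found a discrete set in $\mathbb C^q$ which meets the image of every nondegenerate entire map. Variants of it were used by Kusakabe [K, Appendix A] and Du [Du] to produce blow-ups which are not Oka. We borrow from [RR] the choice of finite sets by a normal families argument and the downward induction over an exhaustion. In all these examples the Oka property is lost, whereas our set must stop submersions and still let a dense family of other maps pass.

Two ingredients make this possible. Write $n=q+k$. The first is a quadratic singularity of maps $\mathbb C^{2k+1}\to\mathbb C^{2k+1}$ which cannot be removed with the help of $k$ additional source variables (Sect. 3). The second is a way to force this singularity on other maps. We take a polynomial map $\phi$ of $\mathbb C^{q-1}$ with many such singular points, and use the last coordinate to pull its sheets apart:
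$$(x,u)\mapsto(\phi(x),\,u+t\psi(x)),\qquad t\gg1 .$$
As $t\to\infty$, nondegenerate maps into the image of a fixed polydisc lift to that polydisc. A submersion can therefore reach only a small part of the image (Sect. 4). The maps required for the Oka property are sent through such images, and $E$ is placed outside them (Sect. 5). The construction needs $q-1\ge2k+1$, which is the condition $n<[3q/2]$.

## 2. The main results.

Let $B_r$ be the open Euclidean ball of radius $r$ about the origin of $\mathbb C^n$. In the target $\mathbb C^q$ we use the maximum norm and write $P_R=\{w: |w|<R\}$. For a holomorphic map $f=(f_1,\dots,f_q)$ on a domain in $\mathbb C^n$ put
$$Jf=df_1\wedge\dots\wedge df_q .$$
The coefficients of this form are the $q\times q$ minors of the Jacobian matrix, and $|Jf|$ denotes their Euclidean norm. A point is *regular* for $f$ if $Jf\neq0$ there, and *critical* otherwise. The map is *nondegenerate* if $Jf\not\equiv0$.

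**THEOREM 2.1.** *For every $q\ge2$ there is a closed discrete set $E\subset\mathbb C^q$ whose complement $Y$ has the following properties.*

(a) (Ellipticity) *There is a dominating spray $Y\times\mathbb C^N\to Y$ for some $N$.*

(b) (Landau estimate) *Let $q\le n<[3q/2]$. For every compact set $K\subset\mathbb C^q$ there is a constant $C$ such that $|Jf(0)|\le C$ for all holomorphic submersions $f\colon B_1\to Y$ with $f(0)\in K$.*

(c) (Critical points) *If $n<[3q/2]$, then every holomorphic map $\mathbb C^n\to Y$ has a critical point.*

Part (c) follows by applying (b) to the maps $z\mapsto f(Rz)$ with $R\to\infty$. Parts (a) and (b) are proved in Section 5.

A domain in $\mathbb C^q$ with Property $S_n$ receives a holomorphic submersion from $\mathbb C^n$: approximate an affine submersion with small image. Hence Theorem 2.1 answers Problem 1 of [F2].

**COROLLARY 2.2.** *For every $q\ge4$ there is an elliptic, and hence subelliptic, manifold $Y$ of dimension $q$ which fails Property $S_n$ for all $q<n<[3q/2]$. For these $n$, every map $\mathbb C^n\to Y$ is covered by a fiberwise surjective complex vector bundle map $T\mathbb C^n\to TY$, but none is homotopic to a holomorphic submersion.*

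In contrast, the complement of a finite subset of $\mathbb C^q$ has Property $S_n$ for every $n>q$ [F2, Proposition 2.5].

The next result, proved in Section 6, shows how far part (b) can go.

**PROPOSITION 2.3.** *Let $Y$ be an Oka manifold of dimension $q$, let $W\subset Y$ be a coordinate ball, and let $n\ge3q/2$. There are holomorphic submersions $f\colon B_1\to Y$ with $f(0)\in W$ for which $|Jf(0)|$, computed in the coordinates of $W$, is arbitrarily large.*

Thus, for even $q$ and $n\ge q$, a Landau estimate for submersions from $n$-dimensional balls holds on some Oka manifold of dimension $q$ if and only if $n<3q/2$. Two questions are not settled here.

*Problem 1.* For odd $q\ge3$, can such an estimate hold when $n=(3q-1)/2$?

*Problem 2.* Can the manifold in Corollary 2.2 be chosen to be Stein?

In Sections 3–5 we fix
$$k=[q/2]-1,\qquad n=q+k,\qquad d=q-1\ \ge\ 2k+1 .$$
It suffices to prove (b) for this $n$, since smaller values follow by composing with a linear projection. Points of $\mathbb C^q=\mathbb C^d\times\mathbb C$ are written $(x,u)$, and maps to $\mathbb C^q$ are written $f=(f',f'')$.

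## 3. A singularity which persists under approximation.

We shall twice use the following standard fact.

(M) *A sequence of holomorphic functions on a domain which converges locally uniformly off a proper analytic subset converges locally uniformly on the whole domain.*

It follows from the maximum principle, applied on small discs whose boundaries miss the subset.

Let $x=(x_0,\dots,x_{d-1})$. Since $d-1\ge2k$, we can define $\phi_0\colon\mathbb C^d\to\mathbb C^d$ by
$$\phi_0=(\mu_0,\dots,\mu_k,x_{k+1},\dots,x_{d-1}),\qquad \mu_i(x)=\frac12\sum_{l=0}^{k+i}x_l\,x_{k+i-l}.$$
Then
$$\frac{\partial\mu_i}{\partial x_l}=x_{k+i-l},\qquad 0\le i,l\le k, \tag{3.1}$$
which is the general Toeplitz matrix of size $k+1$. We say that a holomorphic map $\phi$ has a *Toeplitz point* at $a\in\mathbb C^d$ if
$$\phi(a+x)=\phi(a)+\phi_0(x)+O(|x|^3).$$

**LEMMA 3.1.** *Let $\phi$ have a Toeplitz point at $a$. Let $\psi$ be a holomorphic function near $a$ with $\frac{\partial\psi}{\partial x_0}(a)\ne0$, and put $\nu=(\phi,\psi)$. Let $g$ and $f_j$ $(j\in\mathbb N)$ be holomorphic maps from a neighborhood of $z_0\in\mathbb C^n$ to $\mathbb C^q$, where $z_0$ is a regular point of $g$ and $g'(z_0)=a$. Assume that for some numbers $t_j>0$ we have*
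$$f_j\to\nu\circ g',\qquad t_j\,Jf_j\to\big((\det D\phi)\circ g'\big)\,Jg \tag{3.2}$$
*uniformly near $z_0$. Then $f_j$ has a critical point for all large $j$.*

*Proof.* Complete $g$ to a system of local coordinates $(x,u,v)\in\mathbb C^d\times\mathbb C\times\mathbb C^k$ in which $z_0=(a,u_0,0)$. On the slice $u=u_0$, $v=0$ consider the following matrix functions of $x$:
$$A_j=\partial_xf_j,\qquad b_j=t_j\,\partial_uf_j,\qquad N_j=\partial_vf_j .$$
They have $q$ rows and $d$, $1$, $k$ columns respectively. Put $A=D\nu$ and $b=(0,\dots,0,1)^t$. By (3.2),
$$A_j\to A,\qquad \det[A_j,b_j]\to\det[A,b]=\det D\phi \tag{3.3}$$
uniformly near $a$. We do not know that $b_j$ converges, and we have no useful control of $N_j$. We must find a point $x$ and a nonzero row vector $\lambda=(\lambda_0,\dots,\lambda_d)$ which annihilates $A_j(x)$, $b_j(x)$ and $N_j(x)$.

Regard $\lambda$ as a point of $\mathbb P^d$, and for $x$ near $a$ set
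$$\Lambda=\{(\lambda,x):\lambda A(x)=0\},\qquad \Sigma=\{(\lambda,x)\in\Lambda:\lambda b=0\}.$$
Define $\Lambda_j\supset\Sigma_j$ in the same way, using $A_j$ and $b_j$.

*Step 1: The limit equations are transverse.* Write $\lambda=(\lambda',\lambda_d)$, so that $\lambda A=\lambda'D\phi+\lambda_dD\psi$ and $\lambda b=\lambda_d$. The matrix $D\phi(a)$ is diagonal, with $k+1$ zeros followed by ones. Since $\frac{\partial\psi}{\partial x_0}(a)\neq0$, the part of $\Lambda$ lying over $a$ is
$$\Pi=\{\lambda_{k+1}=\dots=\lambda_d=0\}\times\{a\}\cong\mathbb P^k ,$$
and it is contained in $\Sigma$.

We claim that the $q$ equations defining $\Sigma$ have independent differentials at every point $(\lambda,a)\in\Pi$. They may be replaced by $\lambda_d=0$ and $\lambda'D\phi(x)=0$. By (3.1), the linearizations of these equations are

- the form $\dot\lambda_d$;
- for $k<l<d$, the form $\dot\lambda_l$ plus a linear form in $\dot x$;
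- for $0\le l\le k$, the form $\sum_{i=0}^k\lambda_i\,\dot x_{k+i-l}$.

A linear relation with coefficients $\zeta_l$ among the last $k+1$ forms says that
$$\Big(\sum_{i=0}^k\lambda_i\tau^i\Big)\Big(\sum_{l=0}^k\zeta_l\tau^{k-l}\Big)=0\quad\text{in }\mathbb C[\tau].$$
As $\lambda\ne0$, this forces $\zeta=0$, and the claim follows. Hence, near $\Pi$, the set $\Lambda$ is a manifold on which $\lambda b$ vanishes transversely along $\Sigma$.

Next we show that $A$ has rank $d$ on a dense subset of $\Lambda$ near $\Pi$. If $x-a$ is $s$ times the basis vector with index $k$, then $\det D\phi(x)=s^{k+1}+O(s^{k+2})$ by (3.1). So $A(x)$ has rank $d$ at points $x$ arbitrarily close to $a$. Over each such $x$ there is a point of $\Lambda$, and these points accumulate on $\Pi$. Since $\Pi$ is connected, it has a connected neighborhood in the manifold $\Lambda$. The locus $\{\operatorname{rank}A<d\}$ is a proper analytic subset of that neighborhood, so it is nowhere dense.

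*Step 2: The sets $\Sigma_j$ converge to $\Sigma$ near $\Pi$.* Fix $p\in\Pi$ and work in an affine chart $\lambda_i=1$ containing it. Since $A_j\to A$, the implicit function theorem represents $\Lambda_j$ and $\Lambda$ near $p$ as graphs over a fixed ball. They are thus parametrized by holomorphic maps $\gamma_j\to\gamma$.

For a $q\times d$ matrix $M$, let $c(M)$ be the row vector defined by $c(M)w=\det[M,w]$ for $w\in\mathbb C^q$. If $\lambda M=0$ and $\lambda_i=1$, then $c(M)=c_i(M)\lambda$. Indeed, either $M$ has rank $d$ and both $\lambda$ and $c(M)$ span its annihilator, or $c(M)=0$. Consequently
$$c_i(A_j)\,\lambda b_j=\det[A_j,b_j]\ \text{ on }\Lambda_j,\qquad c_i(A)\,\lambda b=\det[A,b]\ \text{ on }\Lambda .$$
We have $c_i(A_j)\circ\gamma_j\to c_i(A)\circ\gamma$, and the limit is not identically zero by Step 1. Hence (3.3) gives
$$(\lambda b_j)\circ\gamma_j\to(\lambda b)\circ\gamma$$
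off a proper analytic subset of the ball. By (M), the convergence holds on the whole ball.

The limit function vanishes transversely at $\gamma^{-1}(p)$. Therefore, near $p$ and for large $j$, the set $\Sigma_j$ is a graph which converges to $\Sigma$ together with its derivatives.

*Step 3: A Chern class.* Choose a tubular neighborhood of $\Sigma$ near the compact set $\Pi$. By Step 2, for large $j$ the normal disc at each point of $\Pi$ meets $\Sigma_j$ in exactly one point, which depends continuously on the center. This gives continuous maps $\pi_j\colon\Pi\to\Sigma_j$ converging to the inclusion of $\Pi$. If $k=0$ we are done.

If $k>0$, then $\lambda N_j(x)$ is a section of $\mathcal O(1)^{\oplus k}$. Its pull-back by $\pi_j$ is a continuous section of a bundle on $\Pi\cong\mathbb P^k$ which is topologically isomorphic to $\mathcal O_{\mathbb P^k}(1)^{\oplus k}$. This bundle has Euler number $c_1(\mathcal O(1))^k=1$, so the section has a zero. At the corresponding point of $\Sigma_j$, the vector $\lambda$ annihilates $A_j$, $b_j$ and $N_j$. ∎

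## 4. Polynomial maps which confine submersions.

The following lemma is a form of [RR, Lemma 4.3]. The refinement to regular points is also used in [Du].

**LEMMA 4.1.** *Let $\mathcal G$ be a compact family of nondegenerate holomorphic maps $B_r\to\mathbb C^q$. Let $Z\subset\mathbb C^q$ be a closed set which contains the image of no member of $\mathcal G$. Then there is a finite set $T\subset\mathbb C^q\setminus Z$ such that every $g\in\mathcal G$ has a regular point in $g^{-1}(T)$.*

*Proof.* The regular points of $g\in\mathcal G$ are dense, so at one of them $g$ takes a value $w\notin Z$. By the implicit function theorem, all maps close to $g$ take the value $w$ at a regular point. Finitely many such neighborhoods cover $\mathcal G$. ∎

The next proposition is the main step of the paper.

**PROPOSITION 4.2.** *Given $0<\rho<\rho'$, $0<r<r'$ and $\eta>0$, there is a proper polynomial map $\Theta\colon\mathbb C^q\to\mathbb C^q$ with the following properties.*

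(i) *If $w\in\overline P_{\rho'}$ and at least one of the points $w$, $\Theta(w)$ lies in $\overline P_\rho$, then $|\Theta(w)-w|<\eta$.*

(ii) *Every holomorphic submersion $F\colon B_{r'}\to\Theta(P_{\rho'})$ with $F(0)\in\overline P_\rho$ and $|JF(0)|\ge1$ satisfies $F(\overline B_r)\subset P_{\rho+\eta}$.*

*Proof.* Let $D_R$ denote the polydisc of radius $R$ in $\mathbb C^d$.

*Step 1: The location of the singularities.* Let $\mathcal G$ be the family of holomorphic maps $g\colon B_{r'}\to\overline P_{\rho'}$ such that
$$|Jg(0)|\ge1/2,\qquad g(\overline B_r)\not\subset P_\rho .$$
It is compact by Montel's theorem. No member has its image in $\overline P_\rho$, since one of its components would then be constant by the maximum principle. Let $T\subset\mathbb C^q\setminus\overline P_\rho$ be the finite set given by Lemma 4.1. Put $\rho_i=\rho+i\delta$, where $0<\delta<\eta/2$ is so small that $T\cap\overline P_{\rho_5}=\emptyset$.

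By Runge's theorem there is a polynomial $p(u)$ with $|p|<\delta$ on $\{|u|\le\rho_5\}$ which is as large as we wish at finitely many given points outside this disc. Take for these points the last coordinates of modulus $>\rho_5$ of the points of $T$. We obtain a shear
$$\alpha(x,u)=(x_0+p(u),x_1,\dots,x_{d-1},u)$$
such that the projection $T'$ of $\alpha(T)$ to $\mathbb C^d$ is disjoint from $\overline D_{\rho_4}$. Note that $\det D\alpha=1$. Set $L=\alpha(\overline P_{\rho'})$.

*Step 2: A branched covering and a function separating its sheets.* By the Oka–Weil theorem and finite interpolation, there is a polynomial map $\phi\colon\mathbb C^d\to\mathbb C^d$ which has a Toeplitz point at every point of $T'$ and is as close as we wish to the identity on $\overline D_{\rho_4}$.

We may assume that $\phi$ is proper. To arrange this, add a small multiple of $(p_0(x_0),\dots,p_{d-1}(x_{d-1}))$. Here the $p_i$ are monic polynomials of a common degree exceeding that of $\phi$, and $p_i$ vanishes to third order at the $i$-th coordinates of the points of $T'$.

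We take the approximation so close that on $\overline D_{\rho_3}$ the map $\phi$ is injective, $|\phi(x)-x|<\delta$, and $0<|\det D\phi|\le2$. Then $\phi(D_{\rho_3})\supset\overline D_{\rho_2}$. Let $\sigma$ be the inverse of $\phi|_{D_{\rho_3}}$. The compact polynomial polyhedron $\phi^{-1}(\overline D_{\rho_2})$ is the disjoint union of the two compact sets
$$K_0=\sigma(\overline D_{\rho_2})\supset\overline D_{\rho_1},\qquad K_1=\phi^{-1}(\overline D_{\rho_2})\setminus D_{\rho_3}.$$
By Oka–Weil there is a polynomial $\psi$ with
$$|\psi|<1/4\ \text{ on }K_0,\qquad |\psi-1|<1/4\ \text{ on }K_1 .$$
After a small perturbation we may also assume that $\partial\psi/\partial x_0$ has no zero on $T'$, and that $\psi$ separates the points of the fiber of $\phi$ over one regular value $y_0$.

The map $\nu=(\phi,\psi)\colon\mathbb C^d\to\mathbb C^q$ is proper. Call $x\in\mathbb C^d$ *simple* if $\det D\phi(x)\neq0$ and $\nu^{-1}(\nu(x))=\{x\}$. Every point of $K_0$ is simple. For $y\in\mathbb C^d$, let $x^1,\dots,x^m$ be the points of $\phi^{-1}(y)$ listed with multiplicity, and put
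$$\Delta(y)=\prod_i\det D\phi(x^i)\ \prod_{i\ne l}\big(\psi(x^i)-\psi(x^l)\big).$$
The function $\Delta$ is holomorphic on $\mathbb C^d$, and $\Delta(y_0)\neq0$. If $\Delta(y)\ne0$, then all points of $\phi^{-1}(y)$ are simple.

*Step 3: The maps $\Theta_t$ and property* (i). For $t\ge1$ choose a polynomial $\chi_t$ on $\mathbb C^d$ with $|\chi_t-\psi\circ\sigma|<\delta/t$ on $\overline D_{\rho_2}$. Define proper polynomial maps
$$\Psi_t(x,u)=\big(\phi(x),\ u+t\psi(x)-t\chi_t(\phi(x))\big),\qquad \Theta_t=\Psi_t\circ\alpha .$$
Observe that $\det D\Psi_t(x,u)=\det D\phi(x)$, and that
$$|\Psi_t(x,u)-(x,u)|<\delta\qquad\text{if }x\in K_0. \tag{4.1}$$
If $x\in K_1$ and $|u|\le\rho'$, the last component of $\Psi_t(x,u)$ has modulus at least $t/2-\delta-\rho'$. Hence, for large $t$,
$$(x,u)\in L\ \text{ and }\ \Psi_t(x,u)\in\overline P_\rho\quad\Longrightarrow\quad x\in K_0. \tag{4.2}$$

Let $w\in\overline P_{\rho'}$ and $\alpha(w)=(x,u)$. If $w\in\overline P_\rho$, then $|\alpha(w)-w|<\delta$ and $x\in\overline D_{\rho_1}\subset K_0$. If $\Theta_t(w)\in\overline P_\rho$, then $x\in K_0$ by (4.2). In that case $|u|<\rho_1$ by (4.1), so again $|\alpha(w)-w|<\delta$. In both cases (4.1) gives $|\Theta_t(w)-w|<2\delta<\eta$. Thus $\Theta_t$ satisfies (i) for all large $t$.

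*Step 4: Lifting in the limit.* Suppose that (ii) fails for $\Theta_{t_j}$ along a sequence $t_j\to\infty$, and let $F_j$ be submersions violating it. Put
$$f_j=\big(F_j',\ t_j^{-1}F_j''+\chi_{t_j}\circ F_j'\big).$$
This is the composition of $F_j$ with an automorphism of $\mathbb C^q$. So $f_j$ is a submersion, and $t_jJf_j=JF_j$.

A *lift* of $F_j(z)$ is a point $(x,u)\in L$ with $\Psi_{t_j}(x,u)=F_j(z)$. Every value of $F_j$ has a lift, and every lift satisfies
$$f_j(z)=\nu(x)+(0,u/t_j). \tag{4.3}$$
The maps $f_j$ are therefore uniformly bounded. After passing to a subsequence, they converge locally uniformly to a holomorphic map $f\colon B_{r'}\to\nu(\mathbb C^d)$.

Let $U$ be the set of points of $B_{r'}$ at which the value of $f$ is the $\nu$-image of a simple point. Let $z_1\in U$, with $f(z_1)=\nu(x^*)$. Choose a neighborhood $V$ of $x^*$ on which $\phi$ is biholomorphic. Since $\nu$ is proper and $\nu^{-1}(\nu(x^*))=\{x^*\}$, there is a neighborhood $W$ of $\nu(x^*)$ with $\nu^{-1}(W)\subset V$. All points of $\nu^{-1}(W)$ are simple, so $U$ is open. For $z$ near $z_1$ and $j$ large, (4.3) shows that every lift $(x,u)$ of $F_j(z)$ has $\nu(x)\in W$. Hence
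$$x=(\phi|_V)^{-1}(f_j'(z)),\qquad u=t_j\big(f_j''(z)-\psi(x)\big).$$
Thus, near any compact subset of $U$ and for large $j$, the lift is unique and defines a holomorphic map $g_j$ with values in $L$ and $F_j=\Psi_{t_j}\circ g_j$.

Passing to a further subsequence, we may assume that the $g_j$ converge locally uniformly on $U$ to a holomorphic map $g\colon U\to L$. On $U$ we then have
$$f=\nu\circ g',\qquad t_jJf_j=JF_j=\big((\det D\phi)\circ g_j'\big)Jg_j\ \to\ \big((\det D\phi)\circ g'\big)Jg. \tag{4.4}$$

Since $F_j(0)\in\overline P_\rho$, (4.2) and (4.3) give $f(0)\in\nu(K_0)$. Hence $0\in U$ and $g'(0)\in K_0$. As $|JF_j(0)|\ge1$ and $|\det D\phi|\le2$ on $K_0$, we get $|Jg(0)|\ge1/2$.

In particular, $f'=\phi\circ g'$ is a submersion at $0$, so $\Delta\circ f'\not\equiv0$. The set $U$ contains the complement of the zero set of $\Delta\circ f'$. By Riemann's extension theorem, the bounded map $g$ extends to a holomorphic map $g\colon B_{r'}\to L$. By continuity and (M), the identity $f=\nu\circ g'$ and the convergence $t_jJf_j\to((\det D\phi)\circ g')Jg$ hold on all of $B_{r'}$.

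*Step 5: Proof of* (ii). Suppose that $\alpha^{-1}\circ g\in\mathcal G$. By the choice of $T$, the map $g$ has a regular point $z_0$ with $g'(z_0)\in T'$. Lemma 3.1 then shows that $f_j$ has a critical point for large $j$, which is impossible.

Hence $\alpha^{-1}\circ g\notin\mathcal G$. This map takes values in $\overline P_{\rho'}$ and has the same form $Jg$ as $g$. It must therefore send $\overline B_r$ into $P_\rho$.

It follows that $g'(\overline B_r)\subset\overline D_{\rho_1}\subset K_0$, so $\overline B_r\subset U$ and $g_j\to g$ uniformly on $\overline B_r$. For large $j$, the map $\alpha^{-1}\circ g_j$ thus sends $\overline B_r$ into $P_\rho$. By (i), the map $F_j=\Theta_{t_j}\circ\alpha^{-1}\circ g_j$ sends $\overline B_r$ into $P_{\rho+\eta}$. This contradicts the choice of $F_j$. So $\Theta=\Theta_t$ has both properties for large $t$. ∎

## 5. Proof of Theorem 2.1.

We begin with the inductive step, in which finitely many points are added to $E$.

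**LEMMA 5.1.** *Let $0<R<R^*$, $0<r<r^*$ and $\eta>0$. Let $E^0\subset P_R$ be finite and let $H\subset\mathbb C^q\setminus E^0$ be compact. Then there are a polynomial map $\Theta\colon\mathbb C^q\to\mathbb C^q$, a number $R^{**}>R^*+1$, and a finite set $E^1\subset P_{R^{**}}\setminus\overline P_R$ such that:*

(i) *$|\Theta(w)-w|<\eta$ on $\overline P_R$;*

(ii) *$\Theta(H)\subset P_{R^{**}}\setminus(E^0\cup E^1)$;*

(iii) *every holomorphic submersion $f\colon B_{r^*}\to P_{R^{**}}\setminus E^1$ with $f(0)\in\overline P_R$ and $|Jf(0)|\ge1$ satisfies $f(B_r)\subset P_{R^*}$.*

*Proof.* Choose $\rho\in(R,R^*)$, $r'\in(r,r^*)$, and $\rho'>R^*$ with $H\subset P_{\rho'}$. Decrease $\eta$ so that
$$R+\eta<\rho,\qquad \rho+\eta<R^*,\qquad \eta<\operatorname{dist}(H,E^0).$$
Let $\Theta$ be given by Proposition 4.2. Then (i) holds. If $w\in H$ and $\Theta(w)\in E^0$, Proposition 4.2 (i) gives $|\Theta(w)-w|<\eta$, which is impossible. Hence $\Theta(H)\cap E^0=\emptyset$.

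A proper holomorphic self-map of $\mathbb C^q$ is open, so $\Omega=\Theta(P_{\rho'})$ is a bounded open set. It contains $\overline P_R$. Indeed, for $w\in\overline P_R$ the map $v\mapsto w+v-\Theta(v)$ sends $\overline P_\rho$ into itself, and so has a fixed point. Thus $Z=\Theta(H)\cup\overline P_R$ is a compact subset of $\Omega$. Choose $R^{**}>R^*+1$ with $\Omega\subset P_{R^{**}}$.

Apply Lemma 4.1 to $Z$ and to the compact family of holomorphic maps $f\colon B_{r^*}\to\overline P_{R^{**}}$ which satisfy
$$|Jf(0)|\ge1,\qquad f(\overline B_{r'})\not\subset\Omega .$$
We get a finite set $E^1$, disjoint from $Z$, in which every member of the family takes a value at a regular point. Such a value is an interior point of the image, so we may assume that $E^1\subset P_{R^{**}}$. Now (ii) holds.

A map $f$ as in (iii) omits $E^1$, so it does not belong to the family. Hence $f(\overline B_{r'})\subset\Omega$, and Proposition 4.2 (ii) gives $f(\overline B_r)\subset P_{\rho+\eta}\subset P_{R^*}$. ∎

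*Construction of $E$.* Consider all triples $(K,Q,p)$ of the following kind, for all $m\in\mathbb N$:

- $K\subset\mathbb C^m$ is a compact convex polytope with rational vertices;
- $Q\supset K$ is a closed ball of integer radius about the origin;
- $p\colon\mathbb C^m\to\mathbb C^q$ is a polynomial map with coefficients in $\mathbb Q+i\mathbb Q$.

Arrange them in a sequence $(K_j,Q_j,p_j)$ in which each triple occurs infinitely often. Fix radii $1/2<r_1<r_2<\dots<3/4$.

We define numbers $R_j$, finite sets $E_j\subset P_{R_j}$ and compact sets $C_j\subset P_{R_j}\setminus E_j$ by induction. Start with $R_1=2$ and $E_1=C_1=\emptyset$. Given the $j$-th data, choose $R\in(R_j-1,R_j)$ with $E_j\cup C_j\subset P_R$.

Call the index $j$ *active* if $p_j(K_j)\subset P_{R_j-1}\setminus E_j$. The complement of a finite set in $\mathbb C^q$, $q\ge2$, is an Oka manifold ([Gr]; [FP, Theorem 1.6]). So for an active $j$ there is an entire map $h_j$ with values in $\mathbb C^q\setminus E_j$ such that
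$$|h_j-p_j|<1/j\ \text{ on }K_j,\qquad h_j(K_j)\subset P_R .$$
Put $H=h_j(Q_j)$ if $j$ is active, and $H=\emptyset$ otherwise.

Apply Lemma 5.1 with this $R$ and $H$, and with
$$R^*=R_j,\quad r=r_j,\quad r^*=r_{j+1},\quad \eta=1/j,\quad E^0=E_j .$$
Call the resulting map $\Theta_j$, and set
$$R_{j+1}=R^{**},\qquad E_{j+1}=E_j\cup E^1,\qquad C_{j+1}=C_j\cup\Theta_j(H).$$
Since $C_j\subset P_R$ and $E^1\cap\overline P_R=\emptyset$, Lemma 5.1 (ii) gives $C_{j+1}\subset P_{R_{j+1}}\setminus E_{j+1}$. This completes the induction.

Let $E=\bigcup_jE_j$ and $Y=\mathbb C^q\setminus E$. The points added at step $j$ lie outside $P_{R_j-1}$, and $R_j\to\infty$. Hence $E$ is closed and discrete. Every $C_j$ is contained in $Y$.

*Proof of part* (b). Choose $j_0$ with $K\subset P_{R_{j_0}-1}$. Let $f\colon B_1\to Y$ be a holomorphic submersion with $f(0)\in K$ and $|Jf(0)|\ge1$. Since $f$ is bounded on $\overline B_{3/4}$, we have $f(B_{r_l})\subset P_{R_l}$ for some $l>j_0$. For every $j\ge j_0$, Lemma 5.1 (iii) gives
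$$f(B_{r_{j+1}})\subset P_{R_{j+1}}\quad\Longrightarrow\quad f(B_{r_j})\subset P_{R_j}.$$
By downward induction, $f(B_{1/2})\subset P_{R_{j_0}}$. The Cauchy estimates now bound $|Jf(0)|$ by a constant which depends only on $K$. Submersions with $|Jf(0)|<1$ need no argument, so (b) is proved.

*The manifold $Y$ is Oka.* Let $f$ be a holomorphic map to $Y$ from a neighborhood of a compact convex set in $\mathbb C^m$. Enlarge this set to a rational polytope $K$ within the domain of $f$. Approximate $f$ on $K$ by a polynomial map $p$ with coefficients in $\mathbb Q+i\mathbb Q$ and $p(K)\subset Y$. Let $Q\supset K$ be any closed ball of integer radius about the origin.

The triple $(K,Q,p)$ occurs for arbitrarily large active indices $j$. For such $j$, the polynomial image $\Theta_j\circ h_j$ of the entire map $h_j$ sends $Q$ into $C_{j+1}\subset Y$, and it is within $2/j$ of $p$ on $K$.

So $f$ can be approximated by holomorphic maps to $Y$ defined near arbitrarily large balls. Repeating this along an exhaustion of $\mathbb C^m$, with rapidly decreasing errors, gives approximation by entire maps $\mathbb C^m\to Y$. Hence $Y$ is Oka.

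Part (a) now follows from the next lemma, which adapts Gromov's argument for Stein targets [Gr, 3.2.A]. We use the following case of Forstnerič's theorem [F5, Theorem 1.4 (C)].

*Let $Z\to X$ be a holomorphic submersion onto a Stein manifold. Assume that it is a holomorphic fiber bundle with Oka fiber over each stratum of a finite stratification of $X$ by closed complex subvarieties. If a continuous section is holomorphic near a closed complex subvariety $X'\subset X$, then there is a holomorphic section on $X$ which agrees with it along $X'$ to any prescribed finite order.*

**LEMMA 5.2.** *If $E\subset\mathbb C^q$ is closed and discrete and $Y=\mathbb C^q\setminus E$ is Oka, then $Y$ has a dominating spray $Y\times\mathbb C^N\to Y$.*

*Proof.* Choose entire functions $\theta_1,\dots,\theta_l$ whose common zero set is $E$. Put $N=ql$. For $\xi=(\xi_1,\dots,\xi_l)\in(\mathbb C^q)^l$ let
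$$M(y)\xi=\sum_{i=1}^l\theta_i(y)^2\,\xi_i ,$$
and consider
$$Z_0=\{(y,\xi)\in\mathbb C^q\times\mathbb C^N:\ y\in E\ \text{ or }\ y+M(y)\xi\in Y\}.$$
This set is open. To see this, let $y\neq e$ be close to a point $e\in E$, and let $\xi$ be bounded. Then $M(y)\xi=O(|y-e|^2)$, so $y+M(y)\xi$ is close to $e$ and different from $e$. It therefore lies in $Y$.

The projection $Z_0\to\mathbb C^q$ is thus a submersion. Its fiber over a point of $E$ is $\mathbb C^N$. Over $\{\theta_i\ne0\}$, replacing the coordinate $\xi_i$ by $y+M(y)\xi$ identifies it with the trivial bundle with the Oka fiber $Y\times\mathbb C^{N-q}$. The pull-back of $Z_0$ to $X=\mathbb C^q\times\mathbb C^N$ therefore satisfies the hypothesis of the quoted theorem, with strata $Y\times\mathbb C^N$ and $E\times\mathbb C^N$.

Since $Z_0$ is open and contains $\mathbb C^q\times\{0\}$, there is a continuous function $\epsilon>0$ on $\mathbb C^q$ such that $(y,\xi)\in Z_0$ whenever $|\xi|\le\epsilon(y)$. The formula
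$$(y,v)\mapsto\min\{1,\epsilon(y)/|v|\}\,v$$
defines a continuous section over $X$ which equals $v$ near $X'=\mathbb C^q\times\{0\}$. Hence there is a holomorphic section $\xi(y,v)$ with $\xi(y,0)=0$ and $\partial_v\xi(y,0)=I$.

The map $s(y,v)=y+M(y)\xi(y,v)$ sends $Y\times\mathbb C^N$ to $Y$ and satisfies $s(y,0)=y$. Its derivative $\partial_vs(y,0)=M(y)$ is surjective for $y\in Y$. ∎

This completes the proof of Theorem 2.1.

## 6. Submersions of balls when $n\ge 3q/2$.

We now let $k=n-q\ge q/2$ and prove Proposition 2.3. We need the estimate of Forster and Ramspott for the number of generators of a coherent sheaf ([FR]; see also [Fo2]).

*Let $\mathcal F$ be a coherent analytic sheaf on a Stein manifold, and let $X_m$ be the set of points at which its stalk needs at least $m$ generators. If $m+[\frac12\dim X_m]\le k$ for all $m\ge1$ with $X_m\neq\emptyset$, then $\mathcal F$ is generated by $k$ global sections.*

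*Proof of Proposition 2.3.* Fix $C>0$. By the Oka property and a dilation of the source, there is a holomorphic map $g\colon\mathbb C^q\to Y$ with $g(0)\in W$ and $|Jg(0)|>C$.

Let $G\subset\mathbb C^q$ be the ball of radius $2$. The bundle $g^*TY$ is trivial, and the graph of $g$ has a Stein neighborhood in $\mathbb C^q\times Y$ [S]. Extend a frame of $g^*TY$ to vertical holomorphic vector fields on this neighborhood and compose their flows. This gives a holomorphic map $s(x,w)\in Y$, defined for $x\in G$ and small $w\in\mathbb C^q$, such that $s(x,0)=g(x)$ and $\partial_ws$ is everywhere invertible.

For a small vector $b\in\mathbb C^q$ and a small $q\times q$ matrix $A$, put $h(x)=s(x,b+Ax)$. The map which sends $(x,b,A)$ to the $1$-jet of $h$ at $x$ is a submersion. By Sard's theorem we can choose $(b,A)$ so that the $1$-jet extension of $h$ is transverse to the rank stratification. We take $(b,A)$ so small that $h(0)\in W$ and $|Jh(0)|>C$.

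The set $X_m\subset G$ on which $dh$ has corank at least $m$ is then empty or of dimension at most $q-m^2$. For $m=1$ we have $1+[(q-1)/2]\le k$, and for $m\ge2$ we have $m+(q-m^2)/2\le q/2\le k$. Hence the cokernel sheaf of $dh$ is generated by $k$ sections. By Cartan's Theorem B they lift to sections of $h^*TY$.

Put $S(x)=\partial_ws(x,b+Ax)$; this is a trivialization of $h^*TY$. We obtain a holomorphic $q\times k$ matrix $V$ on $G$ such that $[dh,SV]$ has rank $q$ everywhere. For $(x,v)\in\mathbb C^q\times\mathbb C^k$ define
$$f(x,v)=s\big(x,\ b+Ax+\epsilon V(x)v\big).$$
As $\epsilon\to0$, the matrix $[\partial_xf,\ \epsilon^{-1}\partial_vf]$ converges to $[dh,SV]$ uniformly on $\overline B_1$. So $f$ is a submersion on $B_1$ for small $\epsilon>0$. Since $f(x,0)=h(x)$, we have $f(0)\in W$ and $|Jf(0)|>C$. ∎

## References

[ADGWX] AN, S., DU, Y.-H., GUO, B., WANG, P.-C., XIE, S.-Y., Local characterizations of Oka manifolds. arXiv:2610.10475.

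[Du] DU, Y.-H., Some examples and counterexamples in Oka theory. arXiv:2608.24653.

[Fo1] FORSTER, O., Plongements des variétés de Stein. *Comment. Math. Helv.*, 45 (1970), 170–184.

[Fo2] ———, Complete intersections in affine algebraic varieties and Stein spaces, in *Complete Intersections*, Lecture Notes in Math., 1092, Springer, Berlin, 1984, 1–28.

[FR] FORSTER, O., RAMSPOTT, K. J., Analytische Modulgarben und Endromisbündel. *Invent. Math.*, 2 (1966), 145–170.

[F1] FORSTNERIČ, F., Noncritical holomorphic functions on Stein manifolds. *Acta Math.*, 191 (2003), 143–189.

[F2] ———, Holomorphic submersions from Stein manifolds. *Ann. Inst. Fourier*, 54 (2004), 1913–1942. arXiv:math/0309093.

[F3] ———, Holomorphic flexibility properties of complex manifolds. *Amer. J. Math.*, 128 (2006), 239–270.

[F4] ———, Runge approximation on convex sets implies the Oka property. *Ann. of Math.*, 163 (2006), 689–707.

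[F5] ———, The Oka principle for sections of stratified fiber bundles. *Pure Appl. Math. Q.*, 6 (2010), 843–874.

[FP] FORSTNERIČ, F., PREZELJ, J., Oka's principle for holomorphic submersions with sprays. *Math. Ann.*, 322 (2002), 633–666.

[Gr] GROMOV, M., Oka's principle for holomorphic sections of elliptic bundles. *J. Amer. Math. Soc.*, 2 (1989), 851–897.

[K] KUSAKABE, Y., Elliptic characterization and localization of Oka manifolds. *Indiana Univ. Math. J.*, 70 (2021), 1039–1054.

[RR] ROSAY, J.-P., RUDIN, W., Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$. *Trans. Amer. Math. Soc.*, 310 (1988), 47–86.

[S] SIU, Y.-T., Every Stein subvariety admits a Stein neighborhood. *Invent. Math.*, 38 (1976), 89–100.
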